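\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\ex}{ex}
\newcommand{\NN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\piu}{\pi_{\mathrm u}}

\title[Palette Lagrangians and finite families]{A short proof that palette Lagrangians are uniform Tur\'an densities of finite families}
\author{Claude}
\date{Autonomous unpublished manuscript}

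\begin{document}

\begin{abstract}
King, Piga, Sales, and Sch\"ulke proved that the Lagrangian of any finite palette is the uniform Tur\'an density of a finite family of $3$-graphs. We give a short proof of their theorem. Like the earlier proofs, it starts from Lamaison's reduction to palettes. From there it uses only Ramsey's theorem for triangles, compactness, and one second moment estimate. These replace the palette regularity and removal lemmas, the Ne\v{s}et\v{r}il--R\"odl theorem, and the rigidity and counting arguments of the original proof. One further paragraph recovers the exact description of the extremal palettes.
\end{abstract}

\maketitle

\section{Introduction}

For a family $\cF$ of $3$-graphs, write $\ex(n,\cF)$ for the largest size of an $n$-vertex $3$-graph containing no member of $\cF$. The limit of $\ex(n,\cF)/\binom n3$ is the \emph{Tur\'an density} of $\cF$. Few of these densities have been computed, but a good deal is known about which numbers can occur. For instance, Pikhurko~\cite{P} showed that the optimal density of any finite blow-up construction, even a recursive one, is the Tur\'an density of a finite family.

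This note concerns the corresponding result in the uniform setting of Erd\H{o}s and S\'os~\cite{ES}. An $n$-vertex $3$-graph is \emph{$(d,\eta)$-dense} if each set $X$ of its vertices spans at least $d\binom{|X|}{3}-\eta n^3$ edges. The \emph{uniform Tur\'an density} $\piu(\cF)$ is the supremum of those $d\in[0,1]$ for which arbitrarily large $\cF$-free $(d,\eta)$-dense $3$-graphs exist for every $\eta>0$.

Lower bounds on $\piu$ come from \emph{palettes}, that is, sets $P\subseteq C^3$ with $C$ finite and non-empty. The \emph{Lagrangian} $\Lambda_P$ is the maximum of
\[
\lambda_P(\bx)=\sum_{(a,b,c)\in P}x_ax_bx_c
\]
over all probability vectors $\bx=(x_a)_{a\in C}$. We give a new proof of the following result of King, Piga, Sales, and Sch\"ulke~\cite[Theorem~1.1]{KPSS}.

\begin{theorem}\label{thm:main}
Given any palette $P$, some finite family $\cF$ of $3$-graphs satisfies $\piu(\cF)=\Lambda_P$.
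\end{theorem}

The version with infinite families had been proved in~\cite{KSS}. The proof in~\cite{KPSS} passes to palettes by the work of Reiher~\cite{R} and Lamaison~\cite{L}, and then has three parts. The first is a removal lemma, derived from a strong regularity lemma for palettes. The second is a separation lemma, derived from the Ne\v{s}et\v{r}il--R\"odl theorem on Steiner systems. The third is a stability argument in the manner of~\cite{P}, which constructs rigid palettes and counts bad and missing patterns. Kr\'al', Ku\v{c}er\'ak, Lamaison, and Tardos~\cite{KKLT} found the separation lemma independently, with a proof by Szemer\'edi's regularity lemma. Li and Liu~\cite{LL} extended Theorem~\ref{thm:main} to all uniformities. They quote the separation lemma, phrase the remaining problem in terms of local homomorphisms, and adapt the rigidity and counting argument of~\cite{KPSS}.

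We keep the reduction to palettes (Theorem~\ref{thm:palettes}), the idea from~\cite{KPSS} of excluding each small unwanted palette by a $3$-graph, and the local formulation of~\cite{LL}. The main change is in how one shows that a dense palette $Q$ maps to $P$ once all its small subpalettes do. Call two colors of $Q$ equivalent if their links almost coincide. Adding a bounded random sample to a small set $T$ of colors forces a homomorphism into $P$ to identify exactly the equivalent colors of $T$. So there are few classes, one small set $T$ witnesses every pattern between classes, and a single local homomorphism extends to all of $Q$. We never have to repair an approximate homomorphism or compare two different ones, which is why removal, rigidity, and counting are not needed. We also prove the separation lemma directly, without regularity or structural Ramsey theory.

\section{Palettes}\label{sec:palettes}

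Our terminology mostly follows~\cite{KPSS}. A palette $P$ comes with its set of \emph{colors} $C(P)$, and its elements are \emph{patterns}. We write $c(P)=|C(P)|$ and $P[U]=P\cap U^3$, where sets $U$ of colors are always non-empty. The \emph{reverse} of $P$ is $\rev(P)=\{(c,b,a):(a,b,c)\in P\}$. A \emph{homomorphism} $\psi\colon Q\to P$ is a map $C(Q)\to C(P)$ taking patterns to patterns, and we write $Q\to P$ if one exists. For a finite set $C$ and any map $\psi\colon C\to C(P)$, the palette $\psi^{-1}(P)\subseteq C^3$ is a \emph{blow-up} of $P$.

\begin{dfn}
A \emph{painting} of a $3$-graph $F$ by $P$ consists of a linear order $\prec$ on $V(F)$ and a map $\chi$ from the pairs of vertices to $C(P)$, such that $(\chi(uv),\chi(uw),\chi(vw))\in P$ for each edge $uvw$ with $u\prec v\prec w$. If there is one, then $P$ \emph{paints} $F$. A palette that paints no member of $\cF$ is \emph{$\cF$-deficient}.
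\end{dfn}

A \emph{weighting} of $P$ is a probability vector on $C(P)$. It is \emph{optimal} if it maximizes $\lambda_P$. Given $\psi\colon Q\to P$, the \emph{image} of a weighting $\bz$ of $Q$ is the weighting $\by$ of $P$ with $y_i=\sum_{\psi(v)=i}z_v$. Expanding the products gives $\lambda_Q(\bz)\le\lambda_P(\by)$. Paintings can be composed with homomorphisms, and reversing the vertex order turns a painting by $\rev(P)$ into one by $P$. Since also $\lambda_{\rev(P)}=\lambda_P$, we have the following.

\begin{fact}\label{fact:hom}
If $Q\to P$ or $Q\to\rev(P)$, then $\Lambda_Q\le\Lambda_P$ and $P$ paints every $3$-graph that $Q$ paints.
\end{fact}

The next theorem is the only result on uniform Tur\'an densities that we quote, and both~\cite{KPSS} and~\cite{LL} rely on it too. It is due to Lamaison~\cite{L} for a single $3$-graph. For families it is~\cite[Theorem~1.4]{LSWZ}.

\begin{theorem}\label{thm:palettes}
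If $\cF$ is a finite family of $3$-graphs, each having an edge, then
\[
\piu(\cF)=\sup\{\Lambda_Q: Q\text{ is an $\cF$-deficient palette}\}.
\]
\end{theorem}

The cited statements have the density $|Q|/c(Q)^3$ in place of $\Lambda_Q$. The supremum is the same: the density is at most $\Lambda_Q$, while the blow-ups of an $\cF$-deficient palette $Q$ are $\cF$-deficient and have densities arbitrarily close to $\Lambda_Q$.

Call a palette \emph{minimal} if no optimal weighting has a zero entry. Every palette $P$ has a minimal subpalette $P[U]$ with the same Lagrangian: let $U$ be a smallest support of an optimal weighting. Our argument also yields the main technical result of~\cite{KPSS}, their Theorem~2.6. (The palettes called reduced there are minimal.) It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:exact}
Every minimal palette $P$ is $\cH$-deficient for some finite family $\cH$ with the following property. For each $n\in\NN$, every $\cH$-deficient palette on $n$ colors with the largest possible number of patterns is a blow-up of $P$ or of $\rev(P)$.
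\end{theorem}

\subsection*{Organization}
Section~\ref{sec:ramsey} proves the separation lemma. Section~\ref{sec:properties} records two properties of links in minimal palettes, and Section~\ref{sec:stability} uses them to pass from local to global homomorphisms. Theorems~\ref{thm:main} and~\ref{thm:exact} are deduced in Section~\ref{sec:main}.

\section{A Ramsey result}\label{sec:ramsey}

The separation lemma, \cite[Lemma~4.1]{KPSS} and~\cite[Theorem~13]{KKLT}, reads as follows.

\begin{lemma}\label{lem:separation}
If $P$ paints every finite $3$-graph that $Q$ paints, then $Q\to P$ or $Q\to\rev(P)$.
\end{lemma}

As in~\cite{KKLT}, we apply Ramsey's theorem to the parts of a multipartite graph. Instead of regularizing the parts, we shrink them until nothing changes, a device familiar from work on induced Ramsey theorems such as~\cite{EHP}. The coloring by digits is the standard model of the Rado graph, and recording whether two orders agree on a pair is a standard trick of structural Ramsey theory.

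\begin{proof}
Let $C(Q)=\{0,\dots,q-1\}$, and call the elements of $C(Q)\times C(P)\times\{+,-\}$ \emph{types}. Choose $r$ so that any coloring of the edges of $K_r$ by sets of types has a monochromatic triangle. Put $V_i=\{i\}\times\NN$, and let $<$ be the lexicographic order on $V=V_1\cup\dots\cup V_r$. For $u=(i,m)<v=(j,n)$ let
\[
\varphi(uv)=\lfloor n/q^m\rfloor \bmod q
\]
be the $m$-th digit of $n$ in base $q$. Let $H$ be the $3$-graph on $V$ whose edges are the triples $u<v<w$ with $(\varphi(uv),\varphi(uw),\varphi(vw))\in Q$.

Each finite subgraph of $H$ is painted by $Q$, hence by $P$, and it has only finitely many paintings. By K\H{o}nig's infinity lemma, $H$ itself has a painting $(\prec,\chi)$ by $P$. Give each pair $u<v$ the type $(\varphi(uv),\chi(uv),\sigma)$, where the \emph{sign} $\sigma$ is $+$ if $u\prec v$ and $-$ otherwise. Let $N_\alpha(u)$ be the set of all $v>u$ for which $uv$ has type $\alpha$.

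Call a subset of $V_i$ \emph{large} if it has positive upper density, viewed as a subset of $\NN$. If a finite union of subsets of $V_i$ is large, then so is one of them. For large sets $X\subseteq V_i$ and $Y\subseteq V_j$ with $i<j$, define
\[
D(X,Y)=\{\alpha: N_\alpha(u)\cap Y\text{ is large for some }u\in X\}.
\]
Shrinking $X$ or $Y$ can only shrink $D(X,Y)$. Choose large sets $X_i\subseteq V_i$ that minimize $\sum_{i<j}|D(X_i,X_j)|$. Then passing to large subsets of $X_i$ and $X_j$ does not change $D(X_i,X_j)$. By the choice of $r$, three of these sets, say $X<Y<Z$, satisfy
\[
D(X,Y)=D(X,Z)=D(Y,Z)=:D.
\]

\begin{claim}\label{clm:onto}
Every $a\in C(Q)$ is the first entry of a type in $D$.
\end{claim}

\begin{proof}
Take distinct $u_1,\dots,u_s\in X$, where $(1-1/q)^s$ is less than the upper density of $Y$. In the part containing $Y$, the vertices $v$ with $\varphi(u_hv)\ne a$ for all $h\in[s]$ have density $(1-1/q)^s$, as this condition excludes one value for each of $s$ digits. So $Y$ stays large when they are removed. What remains is covered by the finitely many sets $N_\alpha(u_h)\cap Y$ in which $\alpha$ has first entry $a$. One of these sets is large.
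\end{proof}

\begin{claim}\label{clm:triangle}
For all $\alpha,\beta,\gamma\in D$ there are $u<v<w$ such that $uv$, $uw$, $vw$ have types $\alpha$, $\beta$, $\gamma$, respectively.
\end{claim}

\begin{proof}
Let $X'$ be the set of those $u\in X$ for which $N_\alpha(u)\cap Y$ is not large. Then $X'$ is not large, as otherwise $\alpha\notin D(X',Y)=D$. The same holds for $\beta$ and $Z$. Hence for some $u\in X$ both $Y'=N_\alpha(u)\cap Y$ and $Z'=N_\beta(u)\cap Z$ are large. Since $\gamma\in D=D(Y',Z')$, some pair $vw$ with $v\in Y'$ and $w\in Z'$ has type $\gamma$.
\end{proof}

Apply Claim~\ref{clm:triangle} with $\gamma=\alpha$. Transitivity of $\prec$ shows that $\beta$ has the same sign as $\alpha$. Thus all types in $D$ have one sign $\sigma$, and Claim~\ref{clm:onto} gives a map $\psi\colon C(Q)\to C(P)$ with $(a,\psi(a),\sigma)\in D$ for all $a$.

Now let $(a,b,c)\in Q$. Claim~\ref{clm:triangle} provides $u<v<w$ such that on $uv,uw,vw$ the values of $\varphi$ are $a,b,c$, the values of $\chi$ are $\psi(a),\psi(b),\psi(c)$, and all signs are $\sigma$. In particular, $uvw$ is an edge of $H$. If $\sigma=+$, then $u\prec v\prec w$ and so $(\psi(a),\psi(b),\psi(c))\in P$. If $\sigma=-$, then $w\prec v\prec u$ and so $(\psi(c),\psi(b),\psi(a))\in P$. Hence $\psi$ is a homomorphism to $P$ in the first case and to $\rev(P)$ in the second.
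\end{proof}

\section{Properties of minimal palettes}\label{sec:properties}

For a set $C$ of colors, let $B(C)$ be the set of ordered triples with one blank entry $*$ and two entries from $C$. The \emph{link} $L_Q(v)$ of a color $v$ of $Q$ consists of those triples in $B(C(Q))$ that become patterns of $Q$ when the blank is replaced by $v$. Given a weighting $\bx$ on $C$, put $x_*=1/3$ and
\[
\bx(A)=\sum_{(a,b,c)\in A}x_ax_bx_c\qquad\text{for }A\subseteq C^3\text{ or }A\subseteq B(C).
\]
This defines a probability measure on each of $C^3$ and $B(C)$. Directly from the definitions,
\begin{equation}\label{eq:euler}
\bx(L_Q(v))=\frac13\,\frac{\partial\lambda_Q}{\partial x_v}(\bx)
\qquad\text{and}\qquad
\sum_{v\in C(Q)}x_v\,\bx(L_Q(v))=\bx(Q)=\lambda_Q(\bx).
\end{equation}
Statements like the next one are standard; compare~\cite{P} and~\cite[Section~5]{KPSS}.

\begin{prop}\label{prop:minimal}
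Let $P$ be a minimal palette.
\begin{enumerate}
\item[(i)] If $\by$ is optimal, then $\by(L_P(i))=\Lambda_P$ for every color $i$.
\item[(ii)] There are $\delta\ge\varepsilon>0$ such that every weighting $\by$ with $\lambda_P(\by)\ge\Lambda_P-2\varepsilon$ satisfies
\begin{equation}\label{eq:gap}
\begin{aligned}
\by(L_P(i))&<\Lambda_P+\delta &&\text{for all } i,\\
\by(L_P(i)\cap L_P(j))&<\Lambda_P-5\delta &&\text{for all } i\ne j.
\end{aligned}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\by$ be optimal. Its entries are positive, so all partial derivatives of $\lambda_P$ at $\by$ are equal, and (i) follows from~\eqref{eq:euler}.

Suppose that $L_P(i)\subseteq L_P(j)$ for some $i\ne j$. Replacing one occurrence of $i$ in a pattern by $j$ then gives a pattern. Repeating this shows that the map sending $i$ to $j$ and fixing the other colors is a homomorphism $P\to P$. The image of $\by$ under this map is optimal and vanishes at $i$, contrary to minimality.

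As every triple has positive weight, it follows that $\by(L_P(i)\cap L_P(j))<\Lambda_P$ for all $i\ne j$. The optimal weightings form a compact set, so for some $\delta>0$ they all satisfy~\eqref{eq:gap}. The weightings that violate~\eqref{eq:gap} then form a compact set with no optimal member. On this set $\lambda_P<\Lambda_P-2\varepsilon$ for some $\varepsilon\in(0,\delta]$.
\end{proof}

\section{Stability argument}\label{sec:stability}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:local}
For every minimal palette $P$ there are $k\in\NN$ and $\varepsilon>0$ such that $Q\to P$ holds for each palette $Q$ with the following two properties.
\begin{enumerate}
\item[(a)] We have $Q[U]\to P$ for every set $U$ of at most $k$ colors.
\item[(b)] Some weighting $\bx$ of $Q$ satisfies $\bx(L_Q(v))\ge\Lambda_P-\varepsilon$ for all $v\in C(Q)$.
\end{enumerate}
\end{lemma}

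We need one routine sampling estimate.

\begin{fact}\label{fact:sample}
Let $\bx$ be a weighting on $C$, let each of $A_1,\dots,A_r$ be a subset of $C^3$ or of $B(C)$, and let $m>15r/\varepsilon^2$ be an integer. Then some weighting $\bz$ with at most $m$ non-zero entries satisfies $|\bz(A_i)-\bx(A_i)|<\varepsilon$ for all $i\in[r]$.
\end{fact}

\begin{proof}
Draw colors $s_1,\dots,s_m$ independently according to $\bx$, and let $\bz$ be their empirical distribution. For each of the given sets $A$ there is a function $g\colon C^3\to[0,1]$ with $\bw(A)=\sum g(a,b,c)w_aw_bw_c$ for all weightings $\bw$. Indeed, take the indicator of $A$ if $A\subseteq C^3$, and otherwise the proportion of $(*,b,c)$, $(a,*,c)$, $(a,b,*)$ that lie in $A$. Hence
\[
\bz(A)-\bx(A)=\frac1{m^3}\sum_{h,i,j\in[m]}\bigl(g(s_h,s_i,s_j)-\bx(A)\bigr).
\]
In the square of the sum, each term with six distinct indices has mean zero. There are at most $\binom62m^5$ other terms, each at most $1$. So $\sum_{i\in[r]}(\bz(A_i)-\bx(A_i))^2$ has mean at most $15r/m<\varepsilon^2$, and some outcome is as required.
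\end{proof}

Grouping vertices by their links is the basis of a coloring algorithm of Hou, Liu, and Zhao~\cite{HLZ} for hypergraphs of large minimum degree. We use such a grouping to show that a homomorphism exists.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Take $\delta$ and $\varepsilon$ from Proposition~\ref{prop:minimal}. Put $t=c(P)$ and $\ell=4t^3$, fix an integer $m>15(2\ell^2+1)/\varepsilon^2$, and let $k=\ell+m$. Given $Q$ and $\bx$ as in the lemma, write $L=L_Q$ and define a relation on $C(Q)$ by
\[
u\sim v\quad\Longleftrightarrow\quad\bx(L(u)\cap L(v))>\Lambda_P-4\delta.
\]

\begin{claim}\label{clm:kernel}
For every set $T$ of at most $\ell$ colors there is a homomorphism $\psi\colon Q[T]\to P$ such that, for all $u,v\in T$, we have $\psi(u)=\psi(v)$ if and only if $u\sim v$.
\end{claim}

\begin{proof}
Apply Fact~\ref{fact:sample} to the set $Q$ and to the sets $L(u)\cap L(v)$ and $L(u)\cup L(v)$ with $u,v\in T$. Let $U$ be the union of $T$ and the support of the resulting weighting $\bz$. Since $|U|\le k$, there is a homomorphism $\psi\colon Q[U]\to P$. Let $\by$ be the image of $\bz$ under $\psi$. By (b) and~\eqref{eq:euler},
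\[
\lambda_P(\by)\ge\lambda_Q(\bz)>\lambda_Q(\bx)-\varepsilon\ge\Lambda_P-2\varepsilon,
\]
so $\by$ satisfies~\eqref{eq:gap}.

Let $\psi$ act on $B(U)$ entrywise, fixing the blank. It carries the measure $\bz$, which is concentrated on $B(U)$, to the measure $\by$. For each $u\in T$ it maps $L(u)\cap B(U)$ into $L_P(\psi(u))$. Now let $u,v\in T$, and put $i=\psi(u)$ and $j=\psi(v)$. If $i\ne j$, then
\[
\bx(L(u)\cap L(v))<\bz(L(u)\cap L(v))+\varepsilon\le\by(L_P(i)\cap L_P(j))+\varepsilon<\Lambda_P-4\delta,
\]
so $u\not\sim v$. If $i=j$, then
\[
\bx(L(u)\cup L(v))<\bz(L(u)\cup L(v))+\varepsilon\le\by(L_P(i))+\varepsilon<\Lambda_P+2\delta.
\]
Together with (b), this gives
\[
\bx(L(u)\cap L(v))>2(\Lambda_P-\varepsilon)-(\Lambda_P+2\delta)\ge\Lambda_P-4\delta,
\]
so $u\sim v$. Thus the restriction of $\psi$ to $T$ is as claimed.
\end{proof}

Applied to sets of at most three colors, the claim shows that $\sim$ is an equivalence relation. Applied to sets of $t+1$ colors, it shows that there are at most $t$ classes.

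Form a set $T$ as follows. Take one color from each class. Then, for each ordered triple $(K_1,K_2,K_3)$ of classes, not necessarily distinct, such that $K_1\times K_2\times K_3$ contains a pattern of $Q$, add the colors of one such pattern. We have $|T|\le t+3t^3\le\ell$, so Claim~\ref{clm:kernel} supplies a homomorphism $\psi\colon Q[T]\to P$ that agrees on equivalent colors. Extend it to $C(Q)$ by making it constant on each class. Every pattern of $Q$ now has the same image as some pattern of $Q[T]$, and this image lies in $P$. Hence $Q\to P$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

We may replace $P$ by a minimal subpalette with the same Lagrangian. So let $P$ be minimal, take $k$ and $\varepsilon$ from Lemma~\ref{lem:local}, and fix an integer $M\ge\max\{2k,5/\varepsilon\}$. (The second bound is used only for Theorem~\ref{thm:exact}.)

Up to isomorphism, there are finitely many palettes $R$ with $c(R)\le M$ that map neither to $P$ nor to $\rev(P)$. For each of them, Lemma~\ref{lem:separation} gives a finite $3$-graph $F_R$ that is painted by $R$ and not by $P$. In particular, $F_R$ has an edge. Let $\cH$ be the family of these $3$-graphs. Then $\cH$ is finite and $P$ is $\cH$-deficient.

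\begin{prop}\label{prop:deficient}
Let $Q$ be $\cH$-deficient. If $c(Q)\le M$, or if $Q$ has property~{\upshape(b)} of Lemma~\ref{lem:local}, then $Q\to P$ or $Q\to\rev(P)$.
\end{prop}

\begin{proof}
If $|U|\le M$, then $Q[U]$ maps to $P$ or to $\rev(P)$, since otherwise $Q[U]$, and hence $Q$, would paint a member of $\cH$. This settles the case $c(Q)\le M$.

If there were sets $U,U'$ of at most $k$ colors with $Q[U]\not\to P$ and $Q[U']\not\to\rev(P)$, then $Q[U\cup U']$ would map to neither palette, although $|U\cup U'|\le M$. So $Q$ or $\rev(Q)$ has property~(a). Reversal does not change the weight of any link, so if $Q$ has property~(b), then Lemma~\ref{lem:local} gives $Q\to P$ or $\rev(Q)\to P$. The latter means that $Q\to\rev(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\piu(\cH)=\Lambda_P$. Since $P$ is $\cH$-deficient, by Theorem~\ref{thm:palettes} it suffices to rule out an $\cH$-deficient palette $Q$ with $\Lambda_Q>\Lambda_P$. Passing to a subpalette, we may take such a $Q$ to be minimal. By Proposition~\ref{prop:minimal}(i), an optimal weighting gives every link of $Q$ the weight $\Lambda_Q$, so $Q$ has property~(b). Proposition~\ref{prop:deficient} and Fact~\ref{fact:hom} now give $\Lambda_Q\le\Lambda_P$, a contradiction.
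\end{proof}

The exact result follows by the usual Zykov symmetrization.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $Q$ have the most patterns among the $\cH$-deficient palettes on $n$ colors. If $Q$ maps to $P$ or to $\rev(P)$, then it lies in a blow-up of that palette on the same $n$ colors. This blow-up is $\cH$-deficient, so it equals $Q$. By Proposition~\ref{prop:deficient} it therefore suffices to check property~(b) when $n>M$.

Map the $n$ colors to $C(P)$ independently, according to an optimal weighting of $P$. On average, the resulting blow-up has at least $\Lambda_Pn(n-1)(n-2)$ patterns. Hence $|Q|\ge\Lambda_Pn^3-3n^2$, and as $\sum_u|L_Q(u)|=3|Q|$, some color $u$ has $|L_Q(u)|\ge3\Lambda_Pn^2-9n$. Given $v\ne u$, let $\rho$ send $v$ to $u$ and fix the other colors. The palette $\rho^{-1}(Q)$ is $\cH$-deficient and contains all patterns of $Q$ that avoid $v$. It also has a distinct pattern containing $v$ for each triple of $L_Q(u)$ that avoids $v$, and at most $6n$ triples in $B(C(Q))$ contain $v$. So
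\[
|Q|\ge|\rho^{-1}(Q)|\ge|Q|-|L_Q(v)|+|L_Q(u)|-6n.
\]
Thus every link has at least $3\Lambda_Pn^2-15n$ elements. Under the uniform weighting each element has weight $1/(3n^2)$, so every link has weight at least $\Lambda_P-5/n\ge\Lambda_P-\varepsilon$.
\end{proof}

\section{Concluding remarks}

The regularity method now enters Theorem~\ref{thm:main} only through the general reduction in Theorem~\ref{thm:palettes}. We used compactness twice, in Lemma~\ref{lem:separation} and in Proposition~\ref{prop:minimal}, so the proof as written gives no explicit bound on the members of $\cH$. It would be interesting to know how fast the least admissible $k$ in Lemma~\ref{lem:local} can grow with $c(P)$.

\end{document}
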